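\documentclass[reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Misner strings with smooth massless cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We replace Misner strings (MS) by smooth cores and ask which part of their singular gravielectric (GE) flux has an invariant meaning. For any stationary axisymmetric vacuum solution we compute this flux in a family of thin cores. It depends on the tapering of the core and on the bending of its cross sections, so an integral balance of fluxes can give any mass per unit length. We then construct, for every nonextremal Kerr-NUT black hole with $m>0$, arbitrarily narrow cores with a regular axis and a regular horizon, in which the Komar mass density vanishes at every point. Their lines of force are smooth and have no sources. In the thin limit they reproduce the singular flux of Gal'tsov and Karsanov, shifted by a constant. For Taub-NUT the horizon imposes a sharp bound on this constant: the flux must run towards infinity, and the total Komar mass is at least $\sqrt{m^2+n^2}$. Finally, we prove that a core of any bounded radius violates the null energy condition if it is causal, with no symmetry assumed inside it, or if it is circular and uniformly regular along the string.
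\end{abstract}

\maketitle

\section{Introduction}

A Dirac string \cite{Dirac} can be viewed as the thin limit of a solenoid. This gives a meaning to its singular flux, since before the limit is taken the magnetic lines are smooth and have no sources. The gravitational counterpart of the monopole, the Taub-NUT solution \cite{NUT}, has Misner strings in the same place. Unless time is made periodic \cite{Misner}, they must be accepted as part of the spacetime. Bonnor \cite{Bonnor} regarded them, on the basis of the weak field limit, as massless sources of angular momentum. They are transparent to geodesics \cite{CGG} and contribute to the mass formulas \cite{CG}. However, Manko and Ruiz \cite{MR} found that the Komar integral over a cylinder around the string is negative, and assigned a negative mass to the string.

Recently Gal'tsov and Karsanov \cite{GK} differentiated the potentials of the Komar two-form and of its dual as distributions. They found GE and gravimagnetic (GM) fluxes running inside the strings of the Taub-NUT and Kerr-NUT solutions. With these fluxes included the strings have zero mass, although the lines of force acquire kinks. In a sequel \cite{GK2} they showed that the distributional Einstein tensor contains squares of delta functions, and that after the introduction of torsion the source becomes a spin fluid of negative energy density. Tharwat and Awad \cite{TA} replaced the strings by a junction surface, which again carries the negative Komar mass. Thus both answers are in use. The choice between them is not a formality, because line sources in general relativity are sensitive to the way they are smoothed \cite{GT}. To our knowledge, no smooth geometry having the massless string as its limit has been given.

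Here we study such geometries within ordinary general relativity. We first show, for an arbitrary stationary axisymmetric vacuum solution, that both answers arise as limits of smooth cores, and even from one and the same core. An unambiguous form of Bonnor's proposal therefore requires the mass density to vanish pointwise. Our main result is that this can be achieved for Kerr-NUT black holes, along the whole string and through the horizon. The construction also restricts a constant which the distributional calculation leaves free.

We then turn to the matter in the core. Interior solutions for straight spinning strings were studied in \cite{JS}. Janca \cite{Janca} showed that they violate the weak energy condition if they are stationary, cylindrically symmetric and have $g_{tt}$ and $g_{zz}$ constant. For a string without angular deficit, such as the far part of an MS, we prove a violation of the null energy condition (NEC) with no ansatz for the interior. The argument adapts the method of fastest light rays \cite{PSW,Olum,GW}.

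\section{The setup}

With $x=\cos\theta$, the Kerr-NUT metric \cite{DN} reads
\begin{align}\label{KN}
ds^2={}&-\frac{\Delta}{\Sigma}(dt-\beta d\varphi)^2+\frac{1-x^2}{\Sigma}(\alpha d\varphi-adt)^2\nonumber\\
&+\Sigma\Big(\frac{dr^2}{\Delta}+\frac{dx^2}{1-x^2}\Big),
\end{align}
where
\begin{align*}
&\Delta=r^2-2mr+a^2-n^2,\quad \Sigma=r^2+\nu^2,\quad \nu=n+ax,\\
&\alpha=r^2+n^2+a^2,\quad \beta=a(1-x^2)-2nx .
\end{align*}
We assume $m>0$, $n\neq0$ and $a^2<m^2+n^2$. The Killing vectors are $k=\partial_t$ and $\eta=\partial_\varphi$. The horizon lies at the larger root $r_H$ of $\Delta$ and is generated by $k+\Omega\eta$, with $\Omega=a/\alpha(r_H)$. We discuss the north string, $x=1$, and mark values on it by a subscript $+$. The south string is obtained by $(x,n)\to(-x,-n)$.

By a \emph{core} we mean a smooth Lorentzian metric in a tube around the string, with a regular axis, which joins smoothly to the original solution. Its stress-energy tensor is defined by the Einstein equations. Except in Sec.~\ref{sec:causal}, the cores are stationary, axisymmetric and circular, i.e.
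\begin{equation}\label{circ}
ds^2=-F(dt-\omega d\varphi)^2+\frac{W^2}{F}d\varphi^2+q_{ab}dx^adx^b .
\end{equation}
Let $G_{AB}$ be the $(t,\varphi)$ block, so that $\det G=-W^2$. For such metrics $R^a{}_A=0$ and \cite{Heusler}
\begin{equation}\label{Ricci}
\sqrt{-g}\,R^A{}_B=-\tfrac12\,\partial_a\big(\sqrt{-g}\,q^{ab}G^{AC}\partial_bG_{CB}\big).
\end{equation}
The GE field is the part of the Komar two-form $K=dk$ given by
\begin{align}
&J^a=\sqrt{-g}\,K^{at}=\sqrt{-g}\,q^{ab}\sigma_b,\label{J}\\
&\sigma=G^{tA}dG_{At}=\frac{dF}{F}+\frac{F^2\omega\, d\omega}{W^2}.\label{sigma}
\end{align}
Its flux $\Phi$ through a surface of revolution is $2\pi$ times the flux of $J^a$ through the generating curve. The Komar mass inside a closed surface is
\begin{equation}\label{mass}
\frac{\Phi}{8\pi}=-\frac1{4\pi}\int R^t{}_t\sqrt{-g}\,d^3x .
\end{equation}
The mass density vanishes if and only if $J^a$ locally has a stream function,
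\begin{equation}\label{stream}
J^r=\partial_x\psi,\qquad J^x=-\partial_r\psi .
\end{equation}
The level lines of $\psi$ are the lines of force.

For the metric \eqref{KN} one has $\star K=d\tilde k$, where \cite{GK}
\begin{align}
&\tilde k=(\chi+m/n)\,dt+\psi_0\,d\varphi,\qquad \chi=\frac{2(nr-m\nu)}{\Sigma},\nonumber\\
&\psi_0=\frac2\Sigma\big[m\alpha x-n(r-m)\beta\big].\label{psi0}
\end{align}
Here $\psi_0$ is the stream function and $\chi$ is the twist potential. On the string
\begin{equation}
\omega=\omega_0=-2n,\quad F=f(r)=\Delta/\Sigma_+,\quad \psi_0=2M(r),
\end{equation}
with $M=m+n\chi_+$. The singular GE flux found in \cite{GK}, counted in the direction of growing $r$, is
\begin{equation}\label{GKflux}
\Phi_\perp=-4\pi M(r).
\end{equation}
It cancels the lateral flux because $dd\tilde k=0$. Note that adding a constant multiple of $d\varphi$ to $\tilde k$ shifts \eqref{GKflux} by a constant and changes no field off the axis. Indeed, for $n\to0$ the flux \eqref{GKflux} survives on the regular axis of the Schwarzschild metric. So we have to find out whether smooth metrics produce such a flux, and with which constant.

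\section{GE flux in a thin core}\label{sec:thin}

Consider any stationary axisymmetric vacuum solution in Weyl coordinates,
\begin{equation}
W=\rho,\qquad q=F^{-1}e^{2\gamma}(d\rho^2+dz^2),
\end{equation}
and a compact segment of a Misner rod. Near this segment $F>0$, the functions $F,\omega,\gamma$ are smooth in $(\rho^2,z)$, and $\omega(0,z)=\omega_0$ is a nonzero constant. For \eqref{KN} the Weyl coordinates are $\rho=\sqrt\Delta\sin\theta$ and $z=(r-m)\cos\theta$.

Choose a smooth function $R(z)>0$ and a smooth profile $P$ which vanishes near zero and equals one for arguments larger than one. The replacement
\begin{equation}\label{taper}
\omega\to P\omega,\qquad \gamma\to P\gamma,\qquad P=P\Big(\frac{\rho}{\epsilon R(z)}\Big),
\end{equation}
gives a core of radius $\epsilon R(z)$. Its axis is regular, since $\omega$ and $\gamma$ now vanish near it.

The GM flux through a section of any core is the integral of the one-form $k$ over the rim. It therefore tends to $2\pi F\omega_0$, in agreement with \cite{GK}. The GE flux behaves differently. Using $\partial_z\omega=O(\rho^2)$, $\partial_\rho\omega=O(\rho)$ and $\partial_zP=-(R'/R)\rho\,\partial_\rho P$, we obtain from \eqref{J}
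\begin{align}
J^\rho&=\frac{F^2\omega^2}{\rho}P\partial_\rho P+O(1),\label{Jrho}\\
J^z&=-\frac{R'}{R}F^2\omega^2P\partial_\rho P+O(\rho).
\end{align}
Let the cross section be $z+\kappa\rho^2={\rm const}$, where $\kappa$ measures its bending. The flux through it is $2\pi\int(J^z+2\kappa\rho J^\rho)d\rho$. Since $\int P\partial_\rho P\,d\rho=1/2+O(\epsilon^2)$ along the section, the profile drops out:
\begin{equation}\label{flux}
\Phi_\perp=\pi\omega_0^2F^2\Big(2\kappa-\frac{R'}{R}\Big)+O(\epsilon^2).
\end{equation}
Here $F$ is taken on the axis. So a finite GE flux does survive in the thin limit. It is quadratic in the string strength and is invisible in the linearized theory.

\section{Mass per unit length}

The lateral flux, divided by $8\pi$, has the linear density
\begin{equation}
\lambda=\tfrac14J^\rho\big|_{\rho=0}=-\tfrac14\omega_0\chi',
\end{equation}
where $J^\rho$ refers to the unsmoothed solution and $\chi'=-F^2\partial_\rho^2\omega$ on the axis. For Kerr-NUT, $\lambda=M'/2$. Apply \eqref{mass} to the part of the core between two sections of a family with bending $\kappa(z)$. As $\epsilon\to0$ its mass tends to $\int\mu\,dz$, with
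\begin{equation}\label{mu}
\mu=-\frac{\omega_0}{4}\chi'+\frac{\omega_0^2}{8}\Big[F^2\Big(2\kappa-\frac{R'}{R}\Big)\Big]' .
\end{equation}
For given $\mu$ and $\kappa$ this equation is solved for $\ln R$ by two quadratures. Hence \emph{every smooth mass distribution along a Misner rod is the limit of smooth cores.}

Take flat sections, $\kappa=0$. A core of constant radius gives $\mu=\lambda$, which is the result of \cite{MR}. A core is massless in the limit precisely when $\Phi_\perp=2\pi\omega_0\chi+{\rm const}$. In particular, the Kerr-NUT flux \eqref{GKflux} is produced, away from the horizon, by the flaring core
\begin{equation}
R'/R=M/(n^2f^2).
\end{equation}

However, $R$ enters \eqref{mu} only together with $\kappa$. The same core is massless for one family of sections and has negative mass for another. The reason is seen from \eqref{Jrho}: the mass density takes values of order $\epsilon^{-4}$ of both signs, so a displacement of order $\epsilon^2$ of the section transfers a finite mass. To remove this ambiguity one must make $R^t{}_t$ vanish at each point.

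\section{Lines of force without kinks}\label{sec:main}

We are going to establish the following statement.

\emph{Let $M_0>\sup_{r\ge r_H}M(r)$. For all sufficiently small $\epsilon$, the north string of \eqref{KN} can be replaced by a circular core contained in a tube $r\sin\theta\le{\rm const}\sqrt\epsilon$, such that the horizon continues through the core as a smooth Killing horizon and}
\begin{equation}
R^t{}_t=0
\end{equation}
\emph{everywhere. As $\epsilon\to0$, the GE flux through the core tends to}
\begin{equation}\label{newflux}
\Phi_\perp=4\pi\big[M_0-M(r)\big].
\end{equation}

We first deform the block $G$ to make the axis regular. Then we choose the lines of force by hand and solve for the two-metric $q$. The last step follows Calabi's idea of choosing a metric to make a given one-form harmonic \cite{Calabi}. All formulas are written for general $a$. One pair of inequalities is checked here for $a=0$, and for $a\ne0$ in Sec.~\ref{sec:rot}.

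\subsection{Regular axis}

Let $Q(r)\ge1$ be a smooth nondecreasing function, proportional to $r^2$ at large $r$. Define
\begin{equation}
u=\frac{(1-x)Q}{\epsilon},\qquad D=\partial_r+(1-x)\frac{Q'}{Q}\partial_x ,
\end{equation}
so that $Du=0$. The core will occupy the region $u\le4$. There $1-x\le4\epsilon$ and $r^2\sin^2\theta\le8\epsilon r^2/Q$, which gives the stated bound on the radius.

Take a smooth function $h(u)\in[0,1]$, equal to one for $u\le2$ and to zero for $u\ge3$. Put $b=\omega_0h$ and substitute in \eqref{KN}
\begin{equation}\label{shear}
dt\to dt+b\,(d\varphi-\Omega dt).
\end{equation}
We call the resulting metric $g_b$. In terms of $t'=t-\omega_0\varphi$ the substitution is
\begin{equation}
dt'\to c\,dt+(b-\omega_0)d\varphi,\qquad c=1-b\Omega .
\end{equation}
The factor $c$ lies between $1$ and
\begin{equation}\label{c1}
c_1=1+2n\Omega=\Sigma_+(r_H)/\alpha(r_H)>0,
\end{equation}
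so $g_b$ is nondegenerate, with $\sqrt{-g_b}=c\Sigma$.

For $u\ge3$ it is the original solution. For $u\le2$ it is the same vacuum metric with $t'$ replaced by $c_1t$. Its north axis is regular, because in the coordinates $(t',\varphi)$ the functions $\beta$ and $\alpha$ become $\beta+2n=O(1-x)$ and $\alpha+2na=\Sigma_+$. The stream function of this inner solution is $c_1\psi_1$, where
\begin{equation}\label{psi1}
\psi_1=\psi_0-2n\chi-2m
\end{equation}
is the $\varphi$ component of $\tilde k$ in the coordinates $(t',\varphi)$. It vanishes on the axis.

Denote the GE field of $g_b$ by $I^a$:
\begin{equation}\label{I}
I^r=c\Delta\sigma_r,\qquad I^x=c(1-x^2)\sigma_x .
\end{equation}
It has sources in the layer $2<u<3$. The property we need is that its projection on $D$ stays positive there. If $G'$ is the Killing block of \eqref{KN} in the coordinates $(t',\varphi)$, the block of $g_b$ is $S^TG'S$ with
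\begin{equation*}
S=\begin{pmatrix}c&b-\omega_0\\0&1\end{pmatrix}.
\end{equation*}
Since $DS=0$, Eq.~\eqref{sigma} gives
\begin{equation}
\sigma(D)=(G'^{-1}DG')^{t'}{}_{t'}+(\omega_0-b)(G'^{-1}DG')^{\varphi}{}_{t'} .
\end{equation}
This is affine in $b$, so it is determined by the two vacuum values $b=0$ and $b=\omega_0$. Introduce the product
\begin{equation}
\langle A,B\rangle=A^rB^r+\Gamma A^xB^x,\qquad \Gamma=\frac{\Delta}{1-x^2}.
\end{equation}
Then
\begin{align}
&\langle I,D\rangle=c\Delta\sigma(D)=c\big[(1-h)p_0+hp_1\big],\label{convex}\\
&p_i=\partial_x\psi_i-\frac{\Delta Q'}{(1+x)Q}\,\partial_r\psi_i ,\qquad i=0,1.\label{p}
\end{align}

Suppose that
\begin{equation}\label{pos}
p_0>0,\quad p_1>0\qquad\text{for } x=1,\ r\ge r_H .
\end{equation}
The functions $\psi_i$ are smooth in $(1/r,x)$ up to $1/r=0$, and $Q'/Q=2/r$ at large $r$. So $p_i$ are continuous up to $1/r=0$, where both equal $2m>0$. By compactness they remain positive in a strip $x_0\le x\le1$ for all $r\ge r_H$. Hence, for small $\epsilon$,
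\begin{equation}\label{ID}
\langle I,D\rangle>0\qquad\text{for } 0<u\le4 .
\end{equation}

In the static case $\psi_0=2Mx$ and $\psi_1=2M(x-1)$. The function $M$ decreases from $M_H=\sqrt{m^2+n^2}$ to $m$, with $M'=-2n^2\Delta/\Sigma^2$. On the axis $p_1=2M$ and $p_0=2M-\Delta M'Q'/Q$, so \eqref{pos} holds for any admissible $Q$.

\subsection{Prescribing the lines of force}

Let $h_1(u)$ decrease smoothly from one to zero on $1\le u\le2$, and let $h_0(u)$ increase smoothly from zero to one on $3\le u\le4$. Both are constant outside these intervals. We prescribe the stream function
\begin{align}\label{psi}
\psi={}&h_0\psi_0+h_1(2M_0+c_1\psi_1)\nonumber\\
&+(1-h_0-h_1)(2M_0-\sqrt\epsilon\,u).
\end{align}
Its differential is $h_0d\psi_0+c_1h_1d\psi_1-w\,du$, where
\begin{align}
w={}&h_0'\,(2M_0-\psi_0-\sqrt\epsilon\,u)-h_1'\,(\sqrt\epsilon\,u+c_1\psi_1)\nonumber\\
&+(1-h_0-h_1)\sqrt\epsilon .
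\end{align}
In the core $\psi_0=2M+O(\epsilon)$ and $\psi_1=O(\epsilon)$ uniformly in $r$. Since $M_0>\sup M$, all three terms of $w$ are nonnegative for small $\epsilon$. Moreover, $w>0$ wherever $h_0=h_1=0$.

The field \eqref{stream} with the stream function $-u$ is $QD/\epsilon$. Where $h_0\neq0$ the field $I$ has the stream function $\psi_0$, and where $h_1\ne0$ it has the stream function $c_1\psi_1$. Thus the field prescribed by \eqref{psi} is
\begin{equation}\label{Jnew}
J=(h_0+h_1)I+\frac{wQ}{\epsilon}D .
\end{equation}
The product $\langle\cdot,\cdot\rangle$ is positive semidefinite for $r\ge r_H$, so \eqref{ID} implies $\langle I,I\rangle>0$. It follows that
\begin{equation}\label{IJ}
\langle I,J\rangle>0\qquad\text{for } 0<u\le4,\ r\ge r_H .
\end{equation}

Now keep the Killing block of $g_b$ and replace its two-metric by
\begin{equation}\label{q}
q=\Sigma\Big[\frac{dr^2}{\Delta}+\frac{e^2(dx-v\,dr)^2}{1-x^2}\Big],\qquad e>0 .
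\end{equation}
The one-form $\sigma$ does not change. According to \eqref{J}, the new metric has the GE field $J$ if
\begin{equation}\label{ev0}
J^r=e\,(I^r+v\Gamma I^x),\qquad J^x=vJ^r+I^x/e .
\end{equation}
These equations are algebraic. As one checks by substitution, they are solved by
\begin{equation}\label{ev}
e=\frac{(J^r)^2+\Gamma(I^x)^2}{\langle I,J\rangle},\quad
v=\frac{J^rJ^x-I^rI^x}{(J^r)^2+\Gamma(I^x)^2}.
\end{equation}
The quantity $(J^r)^2+\Gamma(I^x)^2$ can vanish only if $J^r=\Gamma I^x=0$, which \eqref{IJ} excludes. So $e$ is positive, and $e,v$ are finite. For $u\le1$ and $u\ge4$ we have $J=I$, and therefore $e=1$, $v=0$.

We denote the resulting metric by $g_\epsilon$. Its GE field has the stream function \eqref{psi}, so $R^t{}_t=0$ by \eqref{Ricci}. The layers of the core are listed in Table~\ref{tab}. All its matter is confined to the sheath $1<u<4$.

\begin{table}[h]
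\centering
\begin{tabular}{|c|c|c|c|}
\hline
Layer & $b$ & $\psi$ & Metric\\
\hline
$u\le1$ & $\omega_0$ & $2M_0+c_1\psi_1$ & vacuum, regular axis\\
$1<u<2$ & $\omega_0$ & interpolates & sheath\\
$2\le u\le3$ & $\omega_0\to0$ & $2M_0-\sqrt\epsilon\,u$ & sheath\\
$3<u<4$ & $0$ & interpolates & sheath\\
$u\ge4$ & $0$ & $\psi_0$ & original solution\\
\hline
\end{tabular}
\caption{Structure of the massless core.}\label{tab}
\end{table}

\subsection{The horizon and the thin limit}

Off the axis, the metric \eqref{KN} is smooth across $r_H$ in the ingoing coordinates
\begin{equation*}
dV=dt+\alpha\,dr/\Delta,\qquad d\tilde\varphi=d\varphi+a\,dr/\Delta .
\end{equation*}
So is the one-form
\begin{equation*}
d\varphi-\Omega dt=d\tilde\varphi-\Omega dV+(\Omega\alpha-a)\,dr/\Delta ,
\end{equation*}
since $\Omega\alpha-a$ vanishes at $r_H$. The substitution \eqref{shear} acts on tangent vectors as the map $1+b\,k\otimes(d\varphi-\Omega dt)$, which is thus smooth and invertible. Hence $g_b$ is smooth across the horizon for $u>0$.

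Circularity gives $K^{ar}=0$, so $I^a=\sqrt{-g_b}\,K^{aV}$ is smooth as well. By \eqref{IJ} and \eqref{ev}, the same is true of $e$ and $v$. The difference $g_\epsilon-g_b$ is then a smooth tensor built from $dr$ and $dx$, and $\sqrt{-g_\epsilon}=ce\Sigma\ne0$. For $u<1$ the metric is the inner Kerr-NUT solution, which is smooth at the pole of the horizon. By \eqref{c1}, its own ingoing time, divided by $c_1$, differs from $V$ by a smooth function of $r$, so the two charts are compatible.

The map above fixes the vector $k+\Omega\eta$ and the form $dr$. Therefore the norm of $k+\Omega\eta$ is unchanged everywhere, and its metric dual is unchanged at $r=r_H$. This surface is a Killing horizon of $g_\epsilon$ with the original angular velocity and surface gravity.

Finally, $\psi=2M_0$ on the axis and $\psi=\psi_0$ on the rim of the core. The flux through any cross section is $2\pi(2M_0-\psi_0)$, with $\psi_0$ taken on the rim, whatever the shape of the section. This tends to \eqref{newflux}, which completes the construction.

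The convergence also holds for the field itself. On a slice $t={\rm const}$ the dual Komar form is $d[(\psi-2M_0)d\varphi]$. The functions $\psi$ are bounded uniformly in $\epsilon$ and tend to $\psi_0$ off the axis, while $d\varphi$ is locally integrable. So near the north axis this two-form converges, as a distribution, to $d[(\psi_0-2M_0)d\varphi]$. This is the field of \cite{GK} with $\tilde k$ shifted by $-2M_0d\varphi$. Its kinks are the limits of smooth bends of the level lines of \eqref{psi}.

\subsection{Direction of the flux}

For Taub-NUT the allowed range is $M_0>M_H$, and it is essentially the largest possible. Consider any circular core with $R^t{}_t=0$ through which the horizon continues as a smooth Killing horizon of $k$. Its stream function is constant on the regular axis; call this constant $2M_0$. The surface gravity $\kappa_H$ is constant on the whole horizon, which for circular metrics requires no field equations \cite{RW}. The GE flux through the part of the horizon inside the core is $2\kappa_HA$, where $A$ is the area of this part. If its rim lies at $x=x_*$, we get
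\begin{equation}\label{area}
4\pi(M_0-M_Hx_*)=2\kappa_HA>0 .
\end{equation}
In the thin limit $x_*\to1$, so
\begin{equation}
M_0\ge\sqrt{m^2+n^2}.
\end{equation}
The endpoint is reached by letting $M_0\to M_H$ together with $\epsilon\to0$ in our construction.

The flux \eqref{GKflux} corresponds to $M_0=0$. It is thus excluded for such cores, although Sec.~\ref{sec:thin} produces it on segments away from the horizon. The lines which enter the string from the bulk do not return to the horizon. They follow the string to infinity, carrying at least
\begin{equation}
4\pi(M_H-M)=\frac{4\pi n^2(r-r_H)^2}{r_H\,\Sigma}.
\end{equation}
If both strings are filled with the same $M_0$, the Komar mass on every sphere, cores included, equals $M_0$. The parameter $m$ measures only the flux which reaches infinity through the bulk.

Equation \eqref{area} also shows that these cores are narrow only as seen from outside. For $M_0>M_H$ their proper cross section at the horizon stays finite as $\epsilon\to0$.

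\section{Rotation}\label{sec:rot}

It remains to verify \eqref{pos} for $a\neq0$. With $\nu_+=n+a$ one has
\begin{align}
f'&=\frac{2\,[m(r^2-\nu_+^2)+2n\nu_+r]}{\Sigma_+^2},\label{fprime}\\
M'&=\frac{2n\,[n(\nu_+^2-r^2)+2m\nu_+r]}{\Sigma_+^2}.\label{Mprime}
\end{align}
Differentiating \eqref{psi0} and \eqref{psi1} at $x=1$ gives
\begin{equation}
\partial_x\chi=-af',\quad \partial_x\psi_0=\alpha f',\quad \partial_x\psi_1=\Sigma_+f' .
\end{equation}
So on the axis
\begin{equation}\label{prot}
p_0=\alpha f'-\Delta M'\,Q'/Q,\qquad p_1=\Sigma_+f' .
\end{equation}

The quadratic polynomial in \eqref{fprime} has a positive leading coefficient, and the product of its roots is $-\nu_+^2\le0$. It is positive at $r_H>0$, because $f'(r_H)=\Delta'(r_H)/\Sigma_+>0$. Hence $r_H$ lies beyond both roots, and $f'>0$ for all $r\ge r_H$.

The new feature is that $M'$ can be positive near the horizon, so that part of the string emits lines of force. But \eqref{Mprime} shows that $M'<0$ for all $r$ larger than some $r_1>r_H$. We choose $Q=1$ for $r\le r_1$. Then the second term of $p_0$ in \eqref{prot} is nonnegative everywhere, and \eqref{pos} follows.

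Nothing here depends on the signs of $n$ and $a$. The statement of Sec.~\ref{sec:main} is therefore proved for both strings of every nonextremal Kerr-NUT black hole with $m>0$.

\section{Energy conditions}

Vanishing Komar density does not mean that the core is empty. Let us see whether its matter can satisfy the NEC, $R_{\mu\nu}\ell^\mu\ell^\nu\ge0$ for null $\ell$, allowing now cores of any mass and any bounded radius.

In Weyl coordinates, shift $z$ by $z_0\to\infty$. On compact sets off the axis, the metric \eqref{KN} converges with all derivatives to the flat spinning string
\begin{equation}\label{ginf}
g_\infty=-(dt-\omega_0d\varphi)^2+d\rho^2+\rho^2d\varphi^2+dz^2 .
\end{equation}
Reflecting $\varphi$ if necessary, we take $\omega_0>0$. Only stationarity and this limit will be used. The results thus hold for any stationary exterior having this limit, including $g_\infty$ itself.

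\subsection{Causal cores}\label{sec:causal}

\emph{Let a globally hyperbolic spacetime contain the exterior region $E=\{\rho\ge R_0,\ z\ge z_1\}$. Assume that for some constant $C\geq0$}
\begin{equation}\label{delay}
t(q)-t(p)\ge-C
\end{equation}
\emph{whenever a future-directed causal curve runs from $p\in E$ to $q\in E$. Then the spacetime contains an achronal null geodesic segment along which the affine integral of $R_{\mu\nu}\ell^\mu\ell^\nu$ is negative.}

Condition \eqref{delay} holds with $C=0$ if $t$ extends to a time function. No symmetry or topology is assumed outside $E$.

The idea is that light passing on one side of the string gains the time $\tau=\pi\omega_0$, while on the other side it loses as much. We use this jump to place a converging wave front on one side of the core and a diverging one on the other, so that the fastest signal between them has interior endpoints.

Enlarge $R_0$ so that $R_0\ge2\omega_0$, and fix $H$ with
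\begin{equation}\label{H}
\tau H^2/16\ge\pi R_0+C+2\tau .
\end{equation}
On the rectangle $|y|\le1$, $|\zeta|\le H$ define
\begin{equation}
\phi=\tau\Big(\frac y4-\frac{y^2}{8}+\frac{\zeta^2}{16}\Big)\ge-\frac{3\tau}{8}.
\end{equation}
Let $X=\rho\cos\varphi$ and $Y=\rho\sin\varphi$. For large $L$ put $Y=Ly$, $z=z_0+L\zeta$ and consider the compact surfaces
\begin{align*}
S_1:&\quad X=-L,\quad t=\omega_0(\varphi-\pi)+\phi,\\
S_2(s):&\quad X=L,\quad t=\omega_0\varphi+2L+s-\phi .
\end{align*}
Here $|\varphi-\pi|\le\pi/4$ on $S_1$ and $|\varphi|\le\pi/4$ on $S_2$.

In the metric $g_\infty$ the function $t-\omega_0\varphi$ is a local inertial time, and these surfaces are spacelike graphs in flat timelike planes. Both future null expansions of $S_1$ are equal to
\begin{equation}
\nabla\cdot\frac{\nabla\phi}{\sqrt{1-|\nabla\phi|^2}}=-\frac{\tau}{8L^2}+O(L^{-4}),
\end{equation}
and those of $S_2$ have the opposite sign.

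Let $B$ be the box $R_0\le\rho\le8L$, $|z-z_0|\le(H+6)L$, and let $dl$ be the Euclidean length element. Given $L$, we choose $z_0$ so large that the signs of the expansions hold in the actual metric, and that the light cones in $B$ are close to those of $g_\infty$. Namely, future causal curves in $B$ obey
\begin{equation}\label{cone}
dt-\omega_0d\varphi\ge(1-L^{-2})\,dl ,
\end{equation}
and curves with $dt-\omega_0d\varphi=(1+L^{-2})\,dl$ are timelike. In particular, $dt\ge dl/4$ along future causal curves in $B$.

Consider a causal curve from $S_1$ to $S_2(s)$, and label its endpoints by $1$ and $2$. By the definition of the surfaces,
\begin{equation}\label{s}
s=t_2-t_1-\omega_0(\varphi_2-\varphi_1+\pi)-2L+\phi_1+\phi_2 .
\end{equation}
Call the curve \emph{direct} if it stays in $B$ and its total change of angle $\delta\varphi$ satisfies $|\delta\varphi|<\pi$. Then $\delta\varphi=\varphi_2-\varphi_1$ for $y_1+y_2>0$, and $\delta\varphi=\varphi_2-\varphi_1+2\pi$ for $y_1+y_2<0$. Integrating \eqref{cone} we find
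\begin{align}\label{direct}
s\ge{}&(1-L^{-2})L\sqrt{4+(y_1-y_2)^2}-2L\nonumber\\
&-\tau\,{\rm sign}(y_1+y_2)+\phi_1+\phi_2 .
\end{align}

For the other curves we use an elementary estimate. In the region $\rho\ge\rho_*$,
\begin{equation*}
dl\ge\sqrt{1-\rho_*^2/\rho^2}\,|d\rho|+\rho_*|d\varphi| .
\end{equation*}
So an arc in this region which joins the radii $\rho_i$ and $\rho_*$ has length
\begin{equation}\label{arc}
l\ge\rho_i-\pi\rho_*/2+\rho_*|\delta\varphi| .
\end{equation}
If the curve stays in $B$ and $|\delta\varphi|\ge\pi$, split it at its smallest radius $\rho_*$. Then $l\ge\rho_1+\rho_2+\rho_*(|\delta\varphi|-\pi)$, and \eqref{cone} gives
\begin{equation*}
t_2-t_1\ge(1-L^{-2})(\rho_1+\rho_2)-\pi\omega_0 .
\end{equation*}
If the curve leaves $B$, consider its initial arc up to the first contact with the boundary of $B$. When the contact is at $\rho=R_0$, this arc takes a time of at least $(1-L^{-2})\rho_1-\pi R_0/2$, by \eqref{cone} and \eqref{arc}. When it is at the outer boundary, the time is at least $6L/4>\rho_1$. The final arc is treated in the same way, and the middle part is controlled by \eqref{delay}. Thus every curve which is not direct obeys
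\begin{align}\label{indirect}
s\ge{}&(1-L^{-2})L\Big(\sqrt{1+y_1^2}+\sqrt{1+y_2^2}\Big)-2L\nonumber\\
&-\pi R_0-C-\tau/2+\phi_1+\phi_2 .
\end{align}

Suppose now that an endpoint lies on the edge of its surface, and that $L$ is large.
\begin{itemize}
\item If $|\zeta_i|=H$, both \eqref{direct} and \eqref{indirect} give $s>0$, by \eqref{H}.
\item If $|y_i|=1$ and the curve is not direct, or is direct with $|y_1-y_2|\ge1/2$, the lower bound grows linearly with $L$.
\item In the remaining case the curve is direct and $y_1,y_2$ have the same sign. If they are positive, $\phi_1+\phi_2\ge\tau/8$ and $s\ge-7\tau/8-2/L$. If they are negative, $s\ge\tau/4-2/L$.
\end{itemize}
On the other hand, a timelike curve over the straight segment $Y=2R_0$, $z=z_0$ achieves $s=-\tau+O(1/L)$. For large $L$ this is smaller than all the edge values.

Let $s_*$ be the infimum of the values of $s$ for which $S_2(s)$ meets $J^+(S_1)$. It is finite by \eqref{direct} and \eqref{indirect}. It is attained, since $J^+(S_1)$ is closed in a globally hyperbolic spacetime. We have shown that a minimizing curve has interior endpoints $p$ and $q$.

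No timelike curve joins $S_1$ to $S_2(s_*)$, for otherwise $s$ could be lowered. The minimizing curve is therefore an achronal null geodesic, orthogonal to both surfaces, with no focal point of either surface between $p$ and $q$ \cite[Theorem 10.51]{ONeill}. Near an intermediate point $o$, the null hypersurfaces generated from $S_1$ and from $S_2$ along this geodesic are smooth. They touch at $o$, and the second does not enter the future side of the first. Their expansions then satisfy $\theta_2(o)\le\theta_1(o)$ \cite{Galloway}. Integrating the Raychaudhuri inequality $\dot\theta\le-R_{\mu\nu}\ell^\mu\ell^\nu$ for $\theta_1$ from $p$ to $o$, and for $\theta_2$ from $o$ to $q$, we obtain
\begin{equation}
\int_p^qR_{\mu\nu}\ell^\mu\ell^\nu\le\theta_1(p)-\theta_2(q)<0 ,
\end{equation}
as claimed.

\subsection{Cores with closed timelike curves}

A narrow core is surrounded by closed timelike curves, so the previous result does not apply to it directly. We now drop the causality assumptions at the price of symmetry.

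Call a circular core in the region $\rho\le R_0$, $z\ge z_1$ \emph{uniform} if, in the coordinates $(t,X,Y,z)$, the metric components and each of their derivatives are bounded, while $g_{tt}$ and $\det g$ are bounded above by a negative constant. The cores \eqref{taper} with constant $R$ are examples.

\emph{A uniform core violates the NEC at arbitrarily large $z$.}

Consider the null vectors $\ell_\pm=B_\pm k+\eta$, where $B_\pm=\omega\pm W/F$. Let $\nabla$ refer to $q$ and put $\Box=W^{-1}\nabla\cdot W\nabla$. By \eqref{Ricci},
\begin{equation*}
R(\ell,\ell)=-\tfrac12\,\ell^T\big(\Box G-\nabla G\cdot G^{-1}\nabla G\big)\ell .
\end{equation*}
Differentiate $\ell^TG\ell=0$ once and twice, and use $k^TG\ell_\pm=\mp W$. With $U=k^T\nabla G\,\ell$ this gives
\begin{align*}
&\ell^T\Box G\,\ell=-4U\cdot\nabla B+2F|\nabla B|^2\pm2W\Box B,\\
&\ell^T\nabla G\cdot G^{-1}\nabla G\,\ell=-4U\cdot\nabla B+4F|\nabla B|^2 .
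\end{align*}
Therefore
\begin{equation}\label{Bpm}
R(\ell_\pm,\ell_\pm)=\mp\nabla\cdot(W\nabla B_\pm)+F|\nabla B_\pm|^2 .
\end{equation}
Under the NEC, Hopf's maximum principle \cite{GilbargTrudinger} shows that $B_-$ cannot attain its maximum at $\rho>0$, nor $B_+$ its minimum, unless it is constant. Closely related restrictions are known for light rings \cite{CBH}, and in three dimensions for closed timelike curves \cite{MS,Raeymaekers}.

Suppose that the NEC holds for all large $z$. Let $\mathcal F$ be the set of limits, in the $C^\infty$ sense on compact sets, of the metric shifted by sequences $z_j\to\infty$. By the Arzel\`a-Ascoli theorem $\mathcal F$ is nonempty and compact, and it is invariant under shifts of $z$. Its members are smooth circular metrics on $\mathbb R^4$ which obey the NEC and the same bounds, and which equal $g_\infty$ for $\rho\ge R_0$.

For these metrics $B_\pm=0$ on the axis and $B_\pm=\omega_0\pm\rho$ for $\rho\ge R_0$. By compactness and shift invariance, the supremum of $B_-$ over all points and all members of $\mathcal F$ is attained. Since $B_-$ is not constant, this can happen only on the axis. Hence $B_-<0$ for $\rho>0$, and in the same way $B_+>0$. It follows that
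\begin{equation}
g^{tt}=F B_+B_-/W^2<0
\end{equation}
off the axis, while $g^{tt}=-1/F<0$ on it.

By compactness again, $g^{tt}$ is bounded above by a negative constant. Together with the bounds on the metric, this bounds the coordinate speed of light, so the slices $t={\rm const}$ are Cauchy surfaces. Each member of $\mathcal F$ thus satisfies the assumptions of Sec.~\ref{sec:causal} with $C=0$ and must violate the NEC. This contradiction proves the statement.

\section{Conclusions}

We have examined the singular GE flux of Misner strings by resolving the strings into smooth tubes. For any stationary axisymmetric vacuum solution, the flux in the cores \eqref{taper} is given by \eqref{flux}. It depends on the shape of the core and of its sections, which explains how both zero and negative masses can be obtained from the same solution.

Bonnor's proposal nevertheless holds in a strong form. The strings of nonextremal Kerr-NUT black holes with $m>0$ admit arbitrarily narrow smooth cores whose Komar mass density vanishes identically, with a regular horizon and without torsion or junction surfaces. Their lines of force have neither kinks nor sources. In the Taub-NUT case they must leave along the strings to infinity, and the total Komar mass in the thin limit cannot be smaller than $\sqrt{m^2+n^2}$.

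We also found that no core of bounded radius can satisfy the NEC if it is causal in the sense of Sec.~\ref{sec:causal}, or circular and uniform. These results do not cover cores which contain closed timelike curves and fail to be uniform, and we have not shown that they apply to the particular massless cores of Sec.~\ref{sec:main}. Nor have we derived the matter of those cores from a Lagrangian. Both questions remain open.

\end{document}
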